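\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\L}{\mathcal{L}}
\DeclareMathOperator*{\essliminf}{ess\,lim\,inf}

\title[A short proof of the equivalence of solutions]{A short proof of the
equivalence of solutions to fractional $p$-Laplace type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Korvenp\"a\"a, Kuusi and Lindgren proved that the viscosity supersolutions of
equations of fractional $p$-Laplace type are precisely the
$(s,p)$-superharmonic functions. We give a short proof, valid for all $p>1$ and
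$0<s<1$ and for unbounded functions. The pointwise inequality at a touching
point is read directly from the weak formulation, so that no smooth subsolution
has to be constructed. Continuity of the kernel is not needed.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the equation
\begin{equation}\label{eq:main}
\L u(x):={\rm P.V.}\int_{\R^n}|u(x)-u(y)|^{p-2}(u(x)-u(y))K(x-y)\,dy=0
\end{equation}
in a bounded open set $\Omega\subset\R^n$. Here $0<s<1$, $p>1$, and the kernel
$K$ is measurable and satisfies, for some $\Lambda\ge1$,
\begin{equation}\label{eq:kernel}
K(z)=K(-z),\qquad \Lambda^{-1}\le K(z)|z|^{n+sp}\le\Lambda\qquad(z\ne0).
\end{equation}
The model is the fractional $p$-Laplacian, $K(z)=|z|^{-n-sp}$. A supersolution
of \eqref{eq:main} can be understood in three ways.
\begin{enumerate}
\item A \emph{weak} supersolution satisfies an integral inequality
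(Definition~\ref{def:weak}).
\item An \emph{$(s,p)$-superharmonic} function obeys the comparison principle
with weak solutions (Definition~\ref{def:superharmonic}).
\item A \emph{viscosity} supersolution is tested pointwise, by smooth functions
touching it from below (Definition~\ref{def:viscosity}).
\end{enumerate}

We give a simpler proof of the following theorem of Korvenp\"a\"a, Kuusi and
Lindgren \cite[Theorem~1.1]{KKL}. Their class $\operatorname{Ker}(\Lambda)$
consists of the kernels in \eqref{eq:kernel} that are continuous away from the
origin. We do not use this extra assumption.

\begin{theorem}\label{thm:main}
Let $K$ satisfy \eqref{eq:kernel}. The $(s,p)$-superharmonic functions in
$\Omega$ are exactly the $(s,p)$-viscosity supersolutions in $\Omega$.
\end{theorem}

As in \cite{KKL}, the known relation between the first two notions then gives
the equivalence of all three.

\begin{theorem}\label{thm:three}
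Let $K$ satisfy \eqref{eq:kernel}, and let $u$ be locally bounded from above in
$\Omega$ or belong to $W^{s,p}_{\rm loc}(\Omega)$. Then each of the following
conditions implies the other two:
\begin{enumerate}
\item $u$ is a weak supersolution in $\Omega$, and
$u(x)=\essliminf_{y\to x}u(y)$ for all $x\in\Omega$;
\item $u$ is $(s,p)$-superharmonic in $\Omega$;
\item $u$ is an $(s,p)$-viscosity supersolution in $\Omega$.
\end{enumerate}
\end{theorem}

Both halves of Theorem~\ref{thm:main} come from
Proposition~\ref{prop:touch}, which says that a continuous weak supersolution
$h$ satisfies the equation pointwise, as an inequality, wherever a test function
touches it from below. To prove this we insert $(\psi+\theta-h)_+$ into the weak
formulation, where $\psi$ touches $h$ strictly. Monotonicity allows us to replace
$h$ by $\psi$ in the short-range interactions, and Fatou's lemma takes care of
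the long-range ones. Applied to the solution of an obstacle problem, the
proposition shows that superharmonic functions are viscosity supersolutions.
Combined with a doubling of variables, it gives the converse.

Apart from textbook facts, the proof of Theorem~\ref{thm:main} quotes a single
result: the obstacle problem in a ball has a continuous solution \cite{KKP16}.
That result is purely variational and holds without translation invariance. It
also underlies the potential theory of \cite{KKP17}, on which the original proof
relies.

\subsection{Some known results}

For the $p$-Laplace equation, the equivalence is due to Juutinen, Lindqvist and
Manfredi \cite{JLM}, and Julin and Juutinen \cite{JJ} found a shorter proof by
infimal convolution. Viscosity solutions of equations like \eqref{eq:main} go
back to Ishii and Nakamura \cite{IN}.

The closest work is \cite{KKL}. There, a test function $\phi$ violating the
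viscosity inequality is perturbed into a weak subsolution. This requires
principal value estimates for the whole class $C^2_\beta$ defined below, the
continuity of $\L\phi$, its stability under perturbations within that class, and
the passage from classical to weak subsolutions \cite[Lemmas~3.6--3.10]{KKL}. One
then applies a comparison principle for superharmonic functions from
\cite{KKP17}. Biswas and Topp \cite{BT} use the same lemmas to pass from weak to
viscosity solutions when there is a right-hand side. Barrios and Medina \cite{BM}
treat more general right-hand sides. They go from bounded viscosity
supersolutions to weak ones by infimal convolution and mollification, with a
separate analysis of the singular range $p\le\frac2{2-s}$; see also \cite{MT}
for the Heisenberg group.

Of the five lemmas just mentioned we keep only the estimate at noncritical
points. Lemma~\ref{lem:near}(i) is this part of \cite[Lemma~3.6]{KKL}, proved in
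the same way. Near a critical point we need only the function $|x|^\beta$, which
is handled by scaling, so the singular range needs no separate argument. The
doubling of variables \cite{CIL}, with penalty $|x-y|^\beta$ and simultaneous
translation of both points, is taken from \cite[Theorem~4.1]{KKL}. We shorten it
by splitting the integrals at a fixed radius, as is customary for
integro-differential equations \cite{BI}. Evaluating the operator on a nonsmooth
function at a touching point is an idea we know from Caffarelli and Silvestre
\cite{CS}; see also \cite[Proposition~3.1]{KKL}. The function
$(\psi+\theta-h)_+$ is the one used to prove the weak comparison principle
\cite[Lemma~9]{LL}. Placing solutions of obstacle problems below a superharmonic
function is a classical device \cite[Chapter~7]{HKM}, used in the nonlocal setting
in \cite{KKP17}.

\smallskip

Section~\ref{s.defs} contains the definitions and the quoted results.
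Proposition~\ref{prop:touch} is proved in Section~\ref{s.tools}, after two short
lemmas. In Section~\ref{s.comp} we compare viscosity supersolutions with weak
solutions, and in Section~\ref{s.main} we complete the proofs.

\section{Definitions and notation}\label{s.defs}

\subsection*{General notation}
We write $g(t)=|t|^{p-2}t$ and $u_\pm=\max\{\pm u,0\}$. The open ball with center
$x$ and radius $r$ is $B_r(x)$, and $B_r=B_r(0)$. All functions are measurable.
We say that $\phi$ \emph{touches $u$ from below at $x_0$} if $\phi(x_0)=u(x_0)$
and $\phi\le u$ near $x_0$.

\subsection*{Fractional Sobolev spaces and tail spaces}
The space $W^{s,p}(D)$ consists of those $u\in L^p(D)$ for which
$|u(x)-u(y)|^p|x-y|^{-n-sp}$ is integrable over $D\times D$. The tail space
$L^{p-1}_{sp}(\R^n)$ consists of those $u$ for which
$|u(y)|^{p-1}(1+|y|)^{-n-sp}$ is integrable over $\R^n$. For $\delta>0$ put
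\[
\L_\delta u(x):=\int_{|z|\ge\delta}g\big(u(x)-u(x+z)\big)K(z)\,dz ,
\]
so that $\L u(x)=\lim_{\delta\to0}\L_\delta u(x)$. If $u(x)$ is finite and
$u_-\in L^{p-1}_{sp}(\R^n)$, then $\L_\delta u(x)$ is well defined in
$[-\infty,\infty)$. It is finite if in addition $u\in L^{p-1}_{sp}(\R^n)$.

\subsection*{Notions of solutions}
The three definitions are those of \cite{KKL}.

\begin{definition}\label{def:weak}
A \emph{weak supersolution} in an open set $D$ is a function
$u\in W^{s,p}_{\rm loc}(D)\cap L^{p-1}_{sp}(\R^n)$ such that
\begin{equation}\label{eq:weak}
\iint_{\R^n\times\R^n}g\big(u(x)-u(y)\big)\big(\eta(x)-\eta(y)\big)K(x-y)
\,dx\,dy\ge0
\end{equation}
whenever $0\le\eta\in C_0^\infty(D)$. If both $u$ and $-u$ are weak
supersolutions, then $u$ is a \emph{weak solution}.
\end{definition}

By H\"older's inequality and mollification, the integral in \eqref{eq:weak}
converges absolutely and is nonnegative for every nonnegative continuous
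$\eta\in W^{s,p}(\R^n)$ with compact support in $D$.

The other two notions concern functions $u\colon\R^n\to[-\infty,\infty]$ with the
following properties:
\begin{equation}\label{eq:standing}
\begin{gathered}
u<\infty\text{ a.e.\ in }\R^n,\qquad u_-\in L^{p-1}_{sp}(\R^n),\\
u>-\infty\text{ in }\Omega,\qquad u\text{ is lower semicontinuous in }\Omega.
\end{gathered}
\end{equation}

\begin{definition}\label{def:superharmonic}
A function $u$ satisfying \eqref{eq:standing} is \emph{$(s,p)$-superharmonic} in
$\Omega$ if, for every open $D\Subset\Omega$ and every weak solution $v$ in $D$
with $v\in C(\overline D)$, the inequality $u\ge v$ on $\partial D$ and a.e.\ in
$\R^n\setminus D$ implies $u\ge v$ in $D$.
\end{definition}

Let $d_\phi(x)$ be the distance from $x$ to the set of critical points of $\phi$.
A $C^2$ function $\phi$ is of class $C^2_\beta$ if
$\min\{d_\phi,1\}^{\beta-1}\le C|\nabla\phi|$ and
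$|D^2\phi|\le Cd_\phi^{\beta-2}$ for some constant $C$. We call
$\phi\in C^2(B_r(x_0))$ a \emph{test function at $x_0$} if either
\begin{itemize}
\item[(a)] $p>\frac2{2-s}$ or $\nabla\phi(x_0)\ne0$; or
\item[(b)] $p\le\frac2{2-s}$, the point $x_0$ is an isolated critical point of
$\phi$, and $\phi\in C^2_\beta(B_r(x_0))$ for some $\beta>\frac{sp}{p-1}$.
\end{itemize}

\begin{definition}\label{def:viscosity}
A function $u$ satisfying \eqref{eq:standing} is an \emph{$(s,p)$-viscosity
supersolution} in $\Omega$ if $\L\phi_r(x_0)\ge0$ whenever
$B_r(x_0)\subset\Omega$ and $\phi\in C^2(B_r(x_0))$ is a test function at $x_0$
with $\phi(x_0)=u(x_0)$ and $\phi\le u$ in $B_r(x_0)$. Here $\phi_r$ equals
$\phi$ in $B_r(x_0)$ and $u$ elsewhere.
\end{definition}

Call an exponent $\beta$ \emph{admissible} if $\beta\ge2$ and $\beta(p-1)>sp$. We
use only two facts about test functions.
\begin{itemize}
\item[(T1)] If $\phi$ is a test function at $x_0$ and $\nabla\phi(x_0)=0$, then
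$|\phi(x)-\phi(x_0)|\le A|x-x_0|^\beta$ near $x_0$, for some $A>0$ and some
admissible $\beta$.
\item[(T2)] If $\beta$ is admissible, $A>0$, $c\in\R$ and $a\in\R^n$, then
$c-A|x-a|^\beta$ is a test function at every point.
\end{itemize}
The second is immediate. For the first, note that $p>\frac2{2-s}$ means exactly
that $\beta=2$ is admissible, which settles case (a). In case (b) we have
$\beta>2$ and $|D^2\phi(x)|\le C|x-x_0|^{\beta-2}$, and Taylor's formula applies.

\subsection*{Quoted results}
The following is \cite[Theorem~1, Corollary~1 and Theorem~9]{KKP16}, with $f$
serving both as the obstacle and as the exterior datum. The measure density
condition required there holds for the complement of a ball.

\begin{theorem}\label{thm:obstacle}
Let $B\Subset B'$ be balls, and let $f\in L^{p-1}_{sp}(\R^n)$ be Lipschitz in
$B'$. There is a function $h$, continuous in $B'$, with $h\ge f$ in $B$ and $h=f$
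outside $B$, which is a weak supersolution in $B$ and a weak solution in the open
set $\{x\in B:h(x)>f(x)\}$.
\end{theorem}

The next result, from \cite[Theorems~1 and~12]{KKP17}, is used only to deduce
Theorem~\ref{thm:three} from Theorem~\ref{thm:main}. (In \cite{KKP17},
superharmonicity is defined by comparison with solutions bounded from above. By
Theorem~1(iii) there, this gives the same class as
Definition~\ref{def:superharmonic}.)

\begin{theorem}\label{thm:potential}
An $(s,p)$-superharmonic function $u$ in $\Omega$ satisfies
$u(x)=\essliminf_{y\to x}u(y)$ for all $x\in\Omega$, and it is a weak
supersolution if it is locally bounded or belongs to
$W^{s,p}_{\rm loc}(\Omega)$. Conversely, a weak supersolution satisfying this
identity is $(s,p)$-superharmonic.
\end{theorem}

\section{Auxiliary tools}\label{s.tools}

\subsection{Principal values}
For $\phi\in C^2(B_\delta(x))$ define
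\[
E_\delta\phi(x):=\int_{B_\delta}\big|g\big(\phi(x+z)-\phi(x)\big)
-g\big(\nabla\phi(x)\cdot z\big)\big|\,\frac{dz}{|z|^{n+sp}}.
\]
The odd function $g(\nabla\phi(x)\cdot z)K(z)$ has integral zero over every
annulus centered at the origin. Hence
\begin{equation}\label{eq:annulus}
\Big|\int_{\eps\le|z|<\delta}g\big(\phi(x)-\phi(x+z)\big)K(z)\,dz\Big|
\le\Lambda E_\delta\phi(x)\qquad(0<\eps<\delta),
\end{equation}
and the integral has a finite limit as $\eps\to0$ if $E_\delta\phi(x)<\infty$.

\begin{lemma}\label{lem:near}
{\rm(i)} If $\phi$ is $C^2$ near $x_0$ and $\nabla\phi(x_0)\ne0$, there are
$C,\delta_0>0$ such that $E_\delta\phi(x)\le C\delta^{p-sp}$ for
$|x-x_0|\le\delta_0$ and $\delta\le\delta_0$.

{\rm(ii)} If $\phi(x)=|x|^\beta$ with $\beta$ admissible, and
$\gamma:=\beta(p-1)-sp$, then $E_\delta\phi(x)\le C(|x|^\gamma+\delta^\gamma)$
for all $x\in\R^n$ and $\delta>0$.
\end{lemma}

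\begin{proof}
(i) For real $a,b$, not both zero,
\[
|g(a+b)-g(a)|\le C(|a|+|b|)^{p-2}|b|.
\]
Indeed, by homogeneity we may take $|a|+|b|=1$. The inequality is then trivial if
$|b|\ge\frac13$, and follows from the mean value theorem otherwise.

Let $z=t\omega$ with $|\omega|=1$ and $t$ small, and take
$a=\nabla\phi(x)\cdot z$ and $b=\phi(x+z)-\phi(x)-a$. Then $|b|\le Ct^2$ and
$t|\nabla\phi(x)\cdot\omega|\le|a|+|b|\le Ct$. Whatever the sign of $p-2$, it
follows that
\[
|g(a+b)-g(a)|\le Ct^p\big(1+|\nabla\phi(x)\cdot\omega|^{p-2}\big).
\]
Since $p-2>-1$, the integral of $|\nabla\phi(x)\cdot\omega|^{p-2}$ over the unit
sphere is a finite multiple of $|\nabla\phi(x)|^{p-2}$, which is bounded near
$x_0$. Thus $E_\delta\phi(x)\le C\int_0^\delta t^{p-sp-1}\,dt$.

(ii) At the origin, $E_\delta\phi(0)=C\delta^\gamma$. Fix a unit vector $e$. By
(i), $E_{\delta_0}\phi(e)$ is finite for some $\delta_0>0$, and for
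$|z|\ge\delta_0$ the integrand in $E_t\phi(e)$ is at most $C|z|^{\gamma-n}$. Hence
$E_t\phi(e)\le C(1+t^\gamma)$ for all $t>0$. For $x\ne0$, rotation and scaling
give
\[
E_\delta\phi(x)=|x|^\gamma E_{\delta/|x|}\phi(e)
\le C(|x|^\gamma+\delta^\gamma).\qedhere
\]
\end{proof}

In particular,
\begin{equation}\label{eq:small}
\lim_{\delta\to0}E_\delta\phi(x_0)=0\quad
\text{for every test function $\phi$ at $x_0$}.
\end{equation}
This is (i) if $\nabla\phi(x_0)\ne0$. Otherwise (T1) gives
$E_\delta\phi(x_0)\le C\delta^\gamma$.

\subsection{Semicontinuity of the tails}

\begin{lemma}\label{lem:far}
Let $u$ be finite a.e., with $u_-\in L^{p-1}_{sp}(\R^n)$, and let $\delta>0$. If
$x_j\to x$ and $u(x_j)\to u(x)\in\R$, then
$\limsup_{j\to\infty}\L_\delta u(x_j)\le\L_\delta u(x)$.
\end{lemma}

\begin{proof}
Let $K_\delta=K\chi_{\{|z|\ge\delta\}}\in L^1(\R^n)$. Pass to a subsequence along
which the upper limit is a limit. Translation is continuous in $L^1$, so we may
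also assume that $K_\delta(\cdot-x_j)\to K_\delta(\cdot-x)$ a.e. The integrands in
\[
\L_\delta u(x_j)=\int_{\R^n}g\big(u(x_j)-u(y)\big)K_\delta(y-x_j)\,dy
\]
then converge a.e.\ to that of $\L_\delta u(x)$. They are bounded from above by
the integrable function $C(1+u_-(y)^{p-1})(1+|y|)^{-n-sp}$, so Fatou's lemma
applies.
\end{proof}

\subsection{Weak supersolutions at touching points}

\begin{proposition}\label{prop:touch}
Let $h$ be a weak supersolution in an open set $D$, continuous in $D$. If a test
function $\phi$ at $x_0\in D$ touches $h$ from below at $x_0$, then
\[
\liminf_{\delta\to0}\L_\delta h(x_0)\ge0 .
\]
\end{proposition}

\begin{proof}
If $\nabla\phi(x_0)\ne0$, let $\psi(x)=\phi(x)-|x-x_0|^2$. Otherwise let
$\psi(x)=\phi(x_0)-2A|x-x_0|^\beta$, with $A$ and $\beta$ from (T1). In both
cases $\psi(x_0)=h(x_0)$, and $\psi<h$ in $\overline B\setminus\{x_0\}$ for a
small ball $B=B_r(x_0)\Subset D$. By Lemma~\ref{lem:near},
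\[
m(\delta):=\limsup_{x\to x_0}E_\delta\psi(x)\longrightarrow0
\qquad\text{as }\delta\to0 .
\]

Fix a small $\delta<r/2$. For $\theta>0$ let $\eta=(\psi+\theta-h)_+$ in $B$ and
$\eta=0$ elsewhere. The support of $\eta$ shrinks to $\{x_0\}$ as $\theta\to0$,
and we take $\theta$ so small that it lies in $B_{r/2}(x_0)$. Then $\eta$ is
continuous, $\eta(x_0)>0$, and $\eta\in W^{s,p}(\R^n)$, so $\eta$ may be used in
\eqref{eq:weak}.

If $|x-y|<\delta$ and $\eta(x)>\eta(y)$, then $x,y\in B$ and
$\psi(x)-h(x)>\psi(y)-h(y)$. Since $g$ is increasing,
\[
g\big(h(x)-h(y)\big)\big(\eta(x)-\eta(y)\big)
\le g\big(\psi(x)-\psi(y)\big)\big(\eta(x)-\eta(y)\big).
\]
Both sides are symmetric in $x$ and $y$, so this holds whenever $|x-y|<\delta$
and $\eta(x)\ne\eta(y)$. Let $0<\eps<\delta$. Using this inequality, the symmetry
of $K$, and \eqref{eq:annulus}, we obtain
\begin{align*}
&\iint_{|x-y|\ge\eps}g\big(h(x)-h(y)\big)\big(\eta(x)-\eta(y)\big)K(x-y)
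\,dx\,dy\\
&\qquad\le2\int_{\{\eta>0\}}\eta(x)\Big(\int_{\eps\le|z|<\delta}
g\big(\psi(x)-\psi(x+z)\big)K(z)\,dz+\L_\delta h(x)\Big)dx\\
&\qquad\le2\int_{\{\eta>0\}}\eta(x)
\big(\Lambda E_\delta\psi(x)+\L_\delta h(x)\big)\,dx .
\end{align*}
By \eqref{eq:weak}, the left-hand side has a nonnegative limit as $\eps\to0$.
Hence there is a point $x_\theta\ne x_0$ in the support of $\eta$ with
\[
\Lambda E_\delta\psi(x_\theta)+\L_\delta h(x_\theta)\ge0 .
\]
As $\theta\to0$ we have $x_\theta\to x_0$, and Lemma~\ref{lem:far} gives
$\L_\delta h(x_0)\ge-\Lambda m(\delta)$. Now let $\delta\to0$.
\end{proof}

\section{Comparison principle}\label{s.comp}

\begin{theorem}\label{thm:comparison}
Let $u$ be an $(s,p)$-viscosity supersolution in $\Omega$, let $D\Subset\Omega$
be open, and let $v\in C(\overline D)$ be a weak solution in $D$. If $u\ge v$ on
$\partial D$ and a.e.\ in $\R^n\setminus D$, then $u\ge v$ in $D$.
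\end{theorem}

\begin{proof}
Suppose that $\sigma:=\max_{\overline D}(v-u)>0$. Fix an admissible $\beta$, and
let $(x_j,y_j)$ be a maximum point of the upper semicontinuous function
\[
\Psi_j(x,y)=v(x)-u(y)-j|x-y|^\beta\qquad\text{on }\overline D\times\overline D .
\]
We have $\Psi_j(x_j,y_j)\ge\sigma$, and $v$ and $-u$ are bounded from above on
$\overline D$. So $|x_j-y_j|\to0$, and along a subsequence $x_j,y_j\to x_*$.
Since $u(y_j)\le v(x_j)-\sigma$,
\[
u(x_*)\le\liminf_{j\to\infty}u(y_j)\le\limsup_{j\to\infty}u(y_j)
\le v(x_*)-\sigma\le u(x_*).
\]
Thus $u(y_j)\to u(x_*)=v(x_*)-\sigma$, and in particular $x_*\in D$. Fix $\rho>0$
with $B_{2\rho}(x_*)\subset D$, and consider only $j$ with
$x_j,y_j\in B_\rho(x_*)$.

Freezing $x=x_j$ in $\Psi_j$, we find that a function $\phi(y)=c-j|y-x_j|^\beta$
lies below $u$ in $D$ and touches it at $y_j$. By (T2),
Definition~\ref{def:viscosity} and \eqref{eq:annulus},
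\[
0\le\L\phi_\delta(y_j)\le\Lambda E_\delta\phi(y_j)+\L_\delta u(y_j)
\]
for small $\delta$. Similarly, freezing $y=y_j$, we find that a function
$c'-j|x-y_j|^\beta$ touches $-v$ from below at $x_j$. Therefore \eqref{eq:small}
and Proposition~\ref{prop:touch} give
\begin{equation}\label{eq:two}
\limsup_{\delta\to0}\L_\delta v(x_j)\le0\le\liminf_{\delta\to0}\L_\delta u(y_j).
\end{equation}
In particular, $\L_\delta u(y_j)$ is finite for every $\delta>0$.

For $|z|<\rho$, the inequality $\Psi_j(x_j+z,y_j+z)\le\Psi_j(x_j,y_j)$ reads
\[
v(x_j)-v(x_j+z)\ge u(y_j)-u(y_j+z).
\]
Applying $g$ and integrating against $K$ over $\{\delta\le|z|<\rho\}$, we get
\[
\L_\rho v(x_j)-\L_\rho u(y_j)\le\L_\delta v(x_j)-\L_\delta u(y_j).
\]
Letting $\delta\to0$ and using \eqref{eq:two}, we see that
$\L_\rho v(x_j)\le\L_\rho u(y_j)$. Lemma~\ref{lem:far}, applied to $u$ and to
$-v$, now yields
\[
\L_\rho v(x_*)\le\L_\rho u(x_*).
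\]
On the other hand, $v-u\le\sigma$ in $D$ and $v-u\le0$ a.e.\ outside $D$. So
$v(x_*)-v(y)\ge u(x_*)-u(y)$ for a.e.\ $y\in\R^n$, with strict inequality for
a.e.\ $y\notin D$. As $g$ is strictly increasing, $K>0$, and $\L_\rho v(x_*)$ is
finite, it follows that $\L_\rho v(x_*)>\L_\rho u(x_*)$. This is a contradiction.
\end{proof}

\section{Proof of the main result}\label{s.main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:comparison}, every viscosity supersolution is
$(s,p)$-superharmonic.

Conversely, let $u$ be $(s,p)$-superharmonic, and let $\phi$ and $B_r(x_0)$ be as
in Definition~\ref{def:viscosity}. By \eqref{eq:small} we can fix $\rho\in(0,r)$
with $E_\rho\phi(x_0)<\infty$. For $M>0$ put
\[
f=\begin{cases}\phi&\text{in }B_\rho(x_0),\\
\min\{u,M\}&\text{in }\R^n\setminus B_\rho(x_0).\end{cases}
\]
Then $f\le u$ and $f\in L^{p-1}_{sp}(\R^n)$, and the principal value $\L f(x_0)$
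exists and is finite.

Let $h$ be given by Theorem~\ref{thm:obstacle} with $B=B_{\rho/2}(x_0)$ and
$B'=B_\rho(x_0)$, and let $D=\{x\in B:h(x)>f(x)\}$. The function $h$ is a weak
solution in $D$ and is continuous on $\overline D$. Moreover, $h=f\le u$ on
$\R^n\setminus D$, a set which contains $\partial D$. By
Definition~\ref{def:superharmonic}, $h\le u$ also in $D$. Hence
\[
f\le h\le u\quad\text{in }\R^n,\qquad f(x_0)=h(x_0)=u(x_0).
\]
Thus $\phi$ touches $h$ from below at $x_0$, and
$\L_\delta f(x_0)\ge\L_\delta h(x_0)$ for all $\delta>0$.
Proposition~\ref{prop:touch} gives $\L f(x_0)\ge0$.

Letting $M\to\infty$, we obtain $\L\phi_\rho(x_0)\ge0$ by monotone convergence in
the integral over $\R^n\setminus B_\rho(x_0)$. Finally, $\phi_r\le\phi_\rho$, with
equality in $B_\rho(x_0)$. Therefore $\L\phi_r(x_0)$ is well defined, possibly
equal to $+\infty$, and $\L\phi_r(x_0)\ge\L\phi_\rho(x_0)\ge0$.
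\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Conditions (2) and (3) are equivalent by Theorem~\ref{thm:main}. Conditions (1)
and (2) are equivalent by Theorem~\ref{thm:potential}, since a function
satisfying \eqref{eq:standing} is locally bounded from below in $\Omega$.
\end{proof}

\begin{remark}
By Theorem~\ref{thm:main}, the pointwise and summability properties of
superharmonic functions in \cite[Theorem~1]{KKP17} hold for viscosity
supersolutions. This is \cite[Theorem~1.3]{KKL}.
\end{remark}

\end{document}
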